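# Relaxation times under inhomogeneous pulsed forces obey a Central Limit Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a plasma with an initial power-law distribution, driven by a periodic train of inhomogeneous oscillating and ponderomotive pulses and scattered by ions. We prove that the Coulomb relaxation time satisfies a Central Limit Theorem: $\tau_c/\sqrt t$ converges to the modulus of a Gaussian variable. The whole distribution converges in total variation to a profile proportional to $\exp(-|v|^6/Ct)$. The result holds for every pulse amplitude and needs no moment of the initial distribution. The variance is given exactly by a minimum over the first integrals of the equation of motion, even when that motion is partly chaotic. For travelling pulses we evaluate it by quadratures.

## I. Introduction

In the Boltzmann equation, the relaxation time measures how long a particle remembers its direction of motion. In a plasma it grows like the cube of the speed, so a force that heats the plasma also changes its relaxation time.

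Domenech-Garret [1] studied this time for a power-law population under Gaussian pulses containing an oscillating force and a ponderomotive force. There the power law is inserted in a BGK equation, its departure from a Gaussian is replaced by a truncated Central Limit (Edgeworth) expansion, and the relation is solved for $\tau_c$. The field amplitude is held fixed along the orbits. The formula requires a finite fourth moment, and its reported differences from the untruncated BGK expression are about 6% to 30%.

Other work treats particular fields:

- For a uniform oscillating field, Langdon [2] found the profile $\exp(-|v|^5/Ct)$.
- Zakharov and Karpman [3] computed the weakly collisional damping of a single wave that traps particles; see also Kaganovich [4].
- He, Höfer, Ji and Winter [5] analyse runaway in an external field rigorously, with electron–electron collisions included.

We know of no earlier long-time limit law for a general inhomogeneous periodic force.

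Here we obtain that law. We use the electron–ion Coulomb operator in place of the BGK model, we let the distribution evolve, and we keep the full space dependence of the force. The Central Limit Theorem then becomes an exact statement about the relaxation time itself.

The proof uses several known ideas. Minimisation over first integrals appears in neoclassical transport [6] and in elliptic problems with large drift [7]. We also use Nash's inequality [8] in a kinetic setting, as in [9], and two-scale convergence [10]. Uniform small-noise estimates are drawn from Hörmander's inequality [11], as in [12].

## II. The power-law distribution and the pulsed forces

We take the particle mass, the spatial period and the repetition period of the pulses as units. Thus $x\in\mathbb T=\mathbb R/\mathbb Z$ and $v\in\mathbb R^3$. The initial distribution $f_0$ is any probability density on $\mathbb T\times\mathbb R^3$. This includes every normalisable power law $f_0\propto|v|^{-2\mu}\mathbf 1_{|v|>1}$, even with infinite energy.

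The force points along the $x$ axis and satisfies

$$
F=-\partial_x\Phi,\qquad \Phi(x,t)\ \text{real analytic on }\mathbb T^2,\qquad \partial_tF\not\equiv0. \tag{H}
$$

The main example is a train of the pulses of [1]:

$$
F=\sum_{k\in\mathbb Z}\big[F_{se}(x)\cos\omega(t-k)-F_{pdm}(x)\big]g_0(t-k),\qquad g_0(t)=\sum_{j=0}^{J}e^{-(t-2jt_0)^2/t_0^2}.
$$

Here $F_{se}$ and $F_{pdm}$ are analytic, periodic and of zero mean. Their amplitudes and the frequency $\omega$ are arbitrary, provided that $F$ depends on time.

## III. The Boltzmann equation

We consider the Lorentz plasma

$$
\partial_tf+v_1\partial_xf+F\partial_{v_1}f=\nu\,\Delta_Sf+\nabla_v\cdot(b^2\nabla_vf), \tag{1}
$$

where $\Delta_S=\sum_i\Omega_i^2$ and $\Omega=v\times\nabla_v$. The functions $\nu>0$ and $b$ are smooth and radial, with

$$
\nu=\nu_0|v|^{-3}\ \text{ and }\ b=0\quad\text{for }|v|\ge v_0,\qquad b(0)\neq0 .
$$

So the right side is Coulomb scattering on fixed ions, regularised at low speeds. The result will not depend on the regularisation.

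Above $v_0$, collisions damp the first spherical harmonic exactly as a BGK operator does, with relaxation time

$$
\tau_c=\frac{|v|^3}{2\nu_0}.
$$

Equation (1) is the forward equation of a diffusion with smooth Lipschitz coefficients. It preserves positivity and mass, and it is a contraction in $L^1$. Smooth compactly supported data remain so, because above $v_0$ the speed changes at a rate at most $\|F\|_\infty$.

## IV. The Central Limit Theorem

Write $p=v_1$ and

$$
X_0=\partial_t+p\,\partial_x+F\partial_p .
$$

Let $\mathcal H=L^2(\mathbb T^2\times\mathbb R;\,dt\,dx\,dp)$, with inner product $\langle\cdot,\cdot\rangle$. A *corrector* is a function $\chi\in L^2_{loc}(\mathbb T^2\times\mathbb R)$ with $\partial_p\chi\in\mathcal H$ and $X_0\chi=-pF$. The last condition says that $p^2/2+\chi$ is a first integral of $\dot x=p$, $\dot p=F$. Define

$$
\kappa=\inf\{\|\partial_p\chi\|_{\mathcal H}^2:\ \chi\text{ a corrector}\}. \tag{2}
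$$

**Theorem.** *Assume (H). Then the infimum (2) is attained and $0<\kappa<\infty$. For every probability density $f_0$, the solution of (1) satisfies*

$$
\lim_{t\to\infty}\iint\Big|f(t,x,v)-\frac{1}{\sqrt{8\pi^3\nu_0\kappa t}}\exp\Big(-\frac{|v|^6}{18\nu_0\kappa t}\Big)\Big|\,dx\,dv=0. \tag{3}
$$

*In particular, if $v$ is distributed according to $f(t)$ and $Z$ is a standard Gaussian variable, then in total variation*

$$
\frac{\tau_c}{\sqrt t}\longrightarrow\sigma|Z|,\qquad \sigma=\frac32\sqrt{\frac{\kappa}{\nu_0}}. \tag{4}
$$

Speeds therefore grow like $t^{1/6}$, compared with $t^{1/5}$ in Langdon's uniform field.

The exponent has a simple heuristic explanation. A particle of large speed $r$ exchanges energy irreversibly only when $p$ is of order one. This happens a fraction $1/r$ of the time, and collisions then diffuse $p$ at a rate of order $1/r$. The energy diffusivity is thus of order $r^{-2}$, so $r^3$ has constant diffusivity. Sections V–VII and the Appendix give the proof.

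## V. The equation of motion

The flow of $X_0$ is smooth and preserves volume. Hence $X_0k=0$ in distributions means that $k$ is constant along almost every orbit, and a bounded function of a first integral is again a first integral. The following fact is proved in the Appendix.

**Proposition 1.** *There is a bounded continuous corrector $\chi_0$ with $\sup_{t,x}\int|\partial_p\chi_0|^2dp<\infty$.*

Call $g\in C_c^\infty(\mathbb T^2\times\mathbb R)$ *balanced* if $\partial_t\int g\,dp+\partial_x\int pg\,dp=0$. In that case $X_0g=-\partial_pG$ for a unique $G\in C_c^\infty$.

Fix $\theta_0,\theta_1\in C_c^\infty(-1,1)$ with $\int p^j\theta_i\,dp=\delta_{ij}$ for $i,j\in\{0,1\}$. By (H) there is $\vartheta(t,x)\in C_c^\infty((0,1)\times\mathbb T)$ with $\iint\vartheta\,\partial_tF=1$. Then

$$
g_1=\theta_0\,\partial_x\vartheta-\theta_1\,\partial_t\vartheta\quad\text{is balanced, and}\quad\langle pF,g_1\rangle=1. \tag{5}
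$$

Let $G_1$ be the corresponding function $G$. For $c\in\mathbb R$ define

$$
\mathcal A_c=\{w\in\mathcal H:\ \langle w,G\rangle=c\langle pF,g\rangle\ \text{for all balanced }g\}.
$$

**Lemma 2.**

*(a) A function $w\in\mathcal H$ lies in $\mathcal A_c$ if and only if $w=\partial_pk$ for some $k\in L^2_{loc}$ with $X_0k=-c\,pF$.*

*(b) The infimum (2) is attained at some $w_*=\partial_p\chi_*$. We have $0<\kappa<\infty$, and $\langle w,w_*\rangle=c\kappa$ for all $w\in\mathcal A_c$.*

*(c) There are bounded correctors $\chi_j$ with $\partial_p\chi_j\to w_*$ in $\mathcal H$.*

*Proof.* (a) The "if" part is an integration by parts. Conversely, let $w\in\mathcal A_c$ and $k_0=\int_0^pw$. The distribution $\Lambda=X_0k_0+c\,pF$ annihilates every balanced $g$.

In particular it annihilates every $g$ with $\int g\,dp=\int pg\,dp=0$. So $\Lambda=\Lambda_0+p\Lambda_1$, where $\Lambda_i=\int\Lambda\theta_i\,dp\in H^{-1}(\mathbb T^2)$. The pair $(\Lambda_0,\Lambda_1)$ annihilates all smooth divergence-free fields on $\mathbb T^2$, constants included. By Fourier series it equals $(\partial_tm,\partial_xm)$ with $m\in L^2(\mathbb T^2)$. Take $k=k_0-m$.

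(b) The set $\mathcal A_1$ is closed and affine, and it is nonempty by Proposition 1. Its element $w_*$ of least norm is orthogonal to $\mathcal A_0$, and $\mathcal A_c=cw_*+\mathcal A_0$. By (5), $\langle w_*,G_1\rangle=1$, so $\kappa>0$.

(c) Truncate the first integral $\chi_*-\chi_0$ at the levels $\pm j$, and add $\chi_0$. ∎

## VI. The Boltzmann equation under the pulsed forces

Until the last step of Section VII, $f_0$ is smooth, compactly supported and symmetric about the $x$ axis. Put

$$
r=|v|,\qquad \varepsilon=r^2/2,\qquad y=r^3/3 .
$$

With $\hat v=v/r$, we have $dv=dy\,d\hat v$. On symmetric functions, $dv=2\pi\,d\varepsilon\,dp$. From now on $\partial_p$ is taken at fixed $\varepsilon$. For $r\ge v_0$, equation (1) reads

$$
Xf=\partial_p(a\,\partial_pf),\qquad X=X_0+pF\partial_\varepsilon,\qquad a=\nu\,(r^2-p^2)\le\nu_0/r. \tag{6}
$$

Define

$$
\mathcal E(f,\psi)=\iint\big(\nu\,\Omega f\cdot\Omega\psi+b^2\nabla_v f\cdot\nabla_v\psi\big)dx\,dv,\qquad D=\mathcal E(f,f),\qquad N=\|f\|_{L^2}^2 .
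$$

Then $N'=-2D$.

If $\chi$ is a bounded corrector, then $\varepsilon+\chi$ is constant along collisionless orbits. Let $\psi=\Psi(\varepsilon+\chi)$, where $\Psi$ is smooth, $\Psi'$ is compactly supported, and $\psi$ is constant for $r\le v_0$. Then $X\psi=0$, so

$$
\frac{d}{dt}\iint f\psi\,dx\,dv=-\mathcal E(f,\psi). \tag{7}
$$

We need some elementary inequalities on $(-r,r)$. Put $\Xi(u)=\int_{-r}^r(r^2-p^2)|\partial_pu|^2dp$. For $|p'|\le r/2$, Cauchy–Schwarz gives

$$
|u(p)-u(p')|^2\le\frac{C\,\Xi}{r}\log\frac{2r}{r-|p|}.
$$

Hence, for every constant $c$,

$$
\int|u-c|^2dp\le C\Xi+Cr|u(p')-c|^2,\qquad r|u(p')-c|^2\le C\Xi+C\int|u-c|^2dp, \tag{8}
$$

$$
\sup_p\,(r^2-p^2)u(p)^2\le Cr\Big(\Xi+\int u^2dp\Big). \tag{9}
$$

Also, for $R\ge1$,

$$
\iint_{r\le R}\Xi(f)\,dx\,d\varepsilon\le CR^3D. \tag{10}
$$

### A. Fast particles

**Lemma 3.** *For all large $R$ and all $t\ge0$,*

$$
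\iint_{r>R}f(t)^2\,dx\,dv\le CR^{-6}\int_0^tN+CR^{-3}.
$$

*Proof.* Take $\psi=\Psi((\varepsilon+\chi_0)/R^2)$, with $\Psi=0$ below $1/8$ and $\Psi=1$ above $1/4$. For large $R$, $\psi=0$ on $r\le R/4$ and on the support of $f_0$, while $\psi=1$ on $r\ge R$. Since $X\psi=0$,

$$
\frac d{dt}\iint f^2\psi^2=-2\mathcal E(f,f\psi^2)\le2\iint\nu f^2|\Omega\psi|^2 .
$$

Now $|\Omega\psi|^2\le CR^{-4}(r^2-p^2)|\partial_p\chi_0|^2$, with support in $R/4\le r\le R$. By (9), (10) and Proposition 1, the right side is at most $CR^{-6}(N+R^3D)$. Integrate in time and use $\int_0^\infty D\le N(0)/2$. ∎

### B. Reduction to a function of the energy

We use Hörmander's inequality [11, Sec. 3]. Let $Z_0,\dots,Z_k$ be smooth vector fields which, together with their brackets, span the tangent space at every point of an open set $O$. For compact $K\subset O$ there are $s>0$ and $C$ such that

$$
\|u\|_{H^s}\le C\big(|||u|||+|||Z_0u|||'\big),\qquad u\in C_c^\infty(K).
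$$

Here $|||u|||=\|u\|_2+\sum_{i\ge1}\|Z_iu\|_2$, and $|||\cdot|||'$ is the dual norm. Cutoffs and Rellich's theorem give the following consequence.

**(C)** *Let $O$ be connected and let $u_j$ be smooth and bounded in $L^2(O)$. Suppose that $Z_0u_j=\sum_{i\ge1}Z_i^*h_{ij}$, and that $Z_iu_j\to0$ and $h_{ij}\to0$ in $L^2_{loc}$ for $i\ge1$. Then a subsequence converges in $L^2_{loc}(O)$ to a constant.*

The limit is constant because every bracket annihilates it.

The pair $X,\partial_p$ satisfies the bracket condition in the variables $(t,x,p,\varepsilon)$. Indeed,

$$
V_1:=[\partial_p,X]=\partial_x+F\partial_\varepsilon,\qquad X-pV_1-F\partial_p=\partial_t,\qquad[\partial_t,V_1]=(\partial_tF)\partial_\varepsilon .
$$

Further brackets with $\partial_t$ and $V_1$ replace $\partial_tF$ by any of its derivatives. By (H), one of these is nonzero at each point.

Fix an integer $m_0$ such that $r\ge\max(4,v_0)$ whenever $\varepsilon\ge m_0-1$. For integers $n\ge1$ define

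$$
A_n(\varepsilon)=\int_0^1\!\!\iint f(n+t,x,p,\varepsilon)\,pF\,g_1\,dp\,dx\,dt\qquad(\varepsilon\ge m_0),
$$

and set $A_n(\varepsilon)=A_n(m_0)$ for $\varepsilon<m_0$. Put $D_n=\int_{n-1}^{n+2}D\,dt$.

**Lemma 4.** *We have $\int_0^\infty|\partial_yA_n|^2dy\le CD_n$. For every $\delta>0$ there is $C_\delta$ such that, for all $n\ge1$ and all large $R$,*

$$
E_n(R):=\int_n^{n+1}\!\!\iint_{r\le R}|f-A_n|^2\,dx\,dv\,dt\le\delta N(n-1)+C_\delta R^3D_n. \tag{11}
$$

*Proof.* Testing (6) against $g_1$ gives

$$
\partial_\varepsilon A_n=\iiint(G_1-a\,\partial_pg_1)\,\partial_pf\,dp\,dx\,dt .
$$

The integrand is supported in $|p|<1$, so $|\partial_\varepsilon A_n|^2\le Cr\iint\nu\,\Xi(f)\,dx\,dt$. Since $dy=r\,d\varepsilon$, the first assertion follows.

*Large energies.* For integers $m\ge m_0$, consider the cells in $(t,x,p,\varepsilon)$

$$
Q=(n,n+1)\times\mathbb T\times(-1,1)\times(m,m+1),
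$$

$$
Q'=(n-1,n+2)\times\mathbb T\times(-2,2)\times(m-1,m+2).
$$

We claim that, uniformly in $m$, $n$ and $f$,

$$
\|f-A_n\|_{L^2(Q)}^2\le\delta\|f\|_{L^2(Q')}^2+C_\delta\|\partial_pf\|_{L^2(Q')}^2. \tag{12}
$$

Suppose not. The field $X$ is invariant under translations in $\varepsilon$ and integer translations in $t$. After translating and normalising, we obtain functions $u_j$ on a fixed cell for which the left side of (12) is 1, $\|u_j\|^2\le1/\delta$, and $\partial_pu_j\to0$ in $L^2$. They solve (6) with uniformly bounded coefficients $a_j$.

By (C), a subsequence converges to a constant in $L^2(Q)$. By (5), the corresponding averages $A$ converge to the same constant. This contradiction proves (12).

Multiply (12) by $\sqrt{2m}$, which is comparable to $r$ on $Q'$, and sum over $m_0\le m\le R^2/2$. The first inequality in (8) passes from $|p|<1$ to the whole sphere. The second, with $c=0$, bounds $r\int_{-2}^2f^2dp$. Also $r\int_{-2}^2|\partial_pf|^2dp\le C\Xi$. With (10) and the monotonicity of $N$, we obtain (11) for the region $\varepsilon\ge m_0$, after renaming $\delta$.

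*Small energies.* We prove (11) on $\{\varepsilon<m_0+1\}$, without the factor $R^3$, by the same argument. If it fails, there are solutions $u_j$ on the time interval $(-1,2)$ that are bounded in $L^2$, whose dissipation tends to zero, and for which the left side is 1.

Apply (C) to the fields $X$, $\Omega_i$, $b\,\partial_{v_i}$ on the connected set where $(v_2,v_3)\ne0$ or $b\ne0$. Off the axis, the $\Omega_i$ span $\partial_p$ and the azimuthal derivative, so the bracket computation above applies. Where $b\neq0$, the bracket $[\partial_{v_1},X]=\partial_x$ suffices.

Thus a subsequence converges locally on this set to a constant $c$. By the Poincaré inequality on spheres, $u_j$ minus its spherical average tends to zero on bounded sets. The convergence therefore extends across the axis to the whole ball.

Finally, the averages $A$ tend to $c$ in $L^2(m_0,m_0+1)$ and their derivatives tend to zero. They therefore tend to $c$ uniformly on $\varepsilon<m_0+1$, which is a contradiction. ∎

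### C. Decay

**Lemma 5.** $N(t)\le C(1+t)^{-1/2}$.

*Proof.* Take $n$ large, $R^3=n^{3/4}$ and $L=\eta\sqrt n$, with $\eta>0$ to be fixed. Let $\rho_n(y)\ge0$ be the average of $f$ over $t\in(n,n+1)$, $x$ and $\hat v$. Then $4\pi\int\rho_n\,dy=1$. On $(0,R^3/3)$, Jensen's inequality gives $4\pi\|\rho_n-A_n\|^2\le E_n(R)$.

Divide this interval into pieces of length between $L/2$ and $L$, and let $\Pi$ be averaging on each piece. Then

$$
\|A_n\|\le\|A_n-\Pi A_n\|+\|\Pi(A_n-\rho_n)\|+\|\Pi\rho_n\|\le C\big(LD_n^{1/2}+E_n^{1/2}+L^{-1/2}\big).
$$

By Lemma 3 and $N\le N(0)$, the region $r>R$ contributes at most $Cn^{-1/2}$ to $N$ on $(n,n+1)$. Moreover $N(n-1)\le\int_n^{n+1}N+2D_n$. Using (11) with a small fixed $\delta$, we find

$$
N(n-1)\le C(\eta^2n+n^{3/4})D_n+C(1+\eta^{-1})n^{-1/2},
$$

with $C$ independent of $\eta$. Choose $C\eta^2\le1/12$ and recall that $2D_n=N(n-1)-N(n+2)$. For large $n$ this gives

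$$
N(n+2)\le(1-12/n)\,N(n-1)+C'n^{-3/2}.
$$

For large $n$ we also have $(1-12/n)(n-1)^{-1/2}\le(n+2)^{-1/2}-10n^{-3/2}$. The lemma follows by induction. ∎

## VII. Proof of the Central Limit Theorem

For $\ell\to\infty$ set $t=\ell^2s$, $y=\ell Y$ and $n=\lfloor\ell^2s\rfloor$. Define

$$
U_\ell(s,x,Y,\hat v)=\ell f(t,x,v),\qquad B_\ell(s,Y)=\ell A_n .
$$

Each $U_\ell(s)$ is a probability density for $dx\,dY\,d\hat v$. By Lemma 5, for each $s_0>0$,

$$
\|U_\ell(s)\|_2^2\le Cs^{-1/2},\qquad\int_{\ell^2s_0}^\infty D\,dt\le C(s_0)/\ell. \tag{13}
$$

**Step 1: compactness.** Sum (11) over $n$, with $R^3=3K\ell$. This gives

$$
\int_{s_0}^{s_1}\|U_\ell-B_\ell\|^2_{L^2(Y<K)}\,ds\le C\delta+C_\delta K/\ell. \tag{14}
$$

Since $\delta$ is arbitrary, the left side tends to zero. Lemma 4 and (13) also bound $\partial_YB_\ell$ in $L^2((s_0,\infty)\times(0,\infty))$.

Let $\mathcal D$ be the set of $\varphi\in C_c^\infty([0,\infty))$ that are constant near 0. It is dense in $H^1(0,\infty)$. For $\varphi\in\mathcal D$ and a bounded corrector $\chi$, put

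$$
\tilde r=\big(2(\varepsilon+\chi)\big)_+^{1/2},\qquad\tilde Y=\tilde r^3/(3\ell),\qquad\psi_\ell=\varphi(\tilde Y).
$$

Then

$$
\psi_\ell=\varphi(Y)+O(\ell^{-2/3}),\qquad\partial_p\psi_\ell=\varphi'(\tilde Y)\,\frac{\tilde r}{\ell}\,\partial_p\chi. \tag{15}
$$

For $\chi=\chi_0$ we have $\mathcal E(\psi_\ell,\psi_\ell)\le C/\ell$. Hence (7) gives

$$
\Big|\int\big(U_\ell(s)-U_\ell(s')\big)\varphi\Big|\le C\ell^{-2/3}+C\ell^{-1/2}\int_{\ell^2s'}^{\ell^2s}D^{1/2}dt. \tag{16}
$$

For $s_0\le s'<s$, the last term is at most $C(s_0)(s-s')^{1/2}$ by (13).

So, along a subsequence, $\int U_\ell(s)\varphi$ converges locally uniformly in $s>0$ for every $\varphi\in\mathcal D$. Combine this with (14) and the compact embedding $H^1(0,K)\subset L^2(0,K)$. It follows that $B_\ell$ and $U_\ell$ converge strongly in $L^2((s_0,s_1)\times\{Y<K\})$ to a function

$$
U(s,Y)\ge0,\qquad U\in L^2_{loc}\big((0,\infty);H^1(0,\infty)\big).
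$$

For every $s>0$, the average of $U_\ell(s)$ over $x$ and $\hat v$ converges weakly to $U(s)$.

Lemma 5 gives $\int_T^{2T}D^{1/2}\le CT^{1/4}$. Summing over dyadic intervals in (16), with $s'=0$, yields

$$
\Big|4\pi\int U(s)\varphi\,dY-\varphi(0)\Big|\le C_\varphi s^{1/4}. \tag{17}
$$

**Step 2: the angular gradient.** For $t\in(0,1)$ and $r=(3\ell Y)^{1/3}\ge v_0$, define

$$
W_\ell(s,Y;t,x,p)=\ell^2r^{-2}(r^2-p^2)_+^{1/2}\,\partial_pf(n+t,x,p,\varepsilon).
$$

Set $W_\ell=0$ for $r<v_0$. Since $dY=r\,d\varepsilon/\ell$,

$$
2\pi\nu_0\int_{s_0}^\infty\!\!\int_0^\infty\|W_\ell\|_{\mathcal H}^2\,dY\,ds\le\ell\int_{\ell^2s_0-1}^\infty D\,dt\le C .
$$

Pass to a further subsequence with weak limit $W$. We claim that

$$
\langle W,w_*\rangle=\kappa\,\partial_YU. \tag{18}
$$

Let $g$ be balanced and $\zeta\in C_c^\infty((0,\infty)^2)$. Testing (6) against $\zeta(t/\ell^2,y/\ell)\,g$ gives

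$$
\int\Big[\zeta\,(G-a\,\partial_pg)\,\partial_pf+fg\Big(pF\,\frac r\ell\,\partial_Y\zeta+\frac{\partial_s\zeta}{\ell^2}\Big)\Big]dt\,dx\,dp\,d\varepsilon=0. \tag{19}
$$

On the support of the integrand, $p$ is bounded, $r$ is of order $\ell^{1/3}$, $a\to0$, and $\partial_pf=r\ell^{-2}W_\ell\,(1+o(1))$.

Apply the second inequality in (8) with $c=A_n$, together with (10), (13) and (14). It shows that $\ell f(n+t,x,p,\varepsilon)-B_\ell\to0$ in $L^2(ds\,dY\,dt\,dx\,dp)$ on this support.

Now split time into unit intervals, so that $dt\,d\varepsilon$ becomes $\ell^3r^{-1}ds\,dY\,dt$, and divide (19) by $\ell$. The term containing $\partial_s\zeta$ is $O(1/r)$. In the limit,

$$
\Big\langle\iint\zeta W\,ds\,dY,\ G\Big\rangle=\Big(\iint\zeta\,\partial_YU\,ds\,dY\Big)\langle pF,g\rangle .
$$

Thus $\iint\zeta W\in\mathcal A_c$ with $c=\iint\zeta\,\partial_YU$. Lemma 2(b) gives (18).

**Step 3: the limit equation.** Let $\chi$ be any bounded corrector. By (15), at time $n+t$,

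$$
\ell^2\mathcal E(f,\psi_\ell)=2\pi\nu_0\iiint\Big(1-\frac{p^2}{r^2}\Big)_+^{1/2}\frac{\tilde r}{r}\,\varphi'(\tilde Y)\,\partial_p\chi\;W_\ell\,dp\,dx\,dY .
$$

By dominated convergence, the factor multiplying $W_\ell$ tends to $\varphi'(Y)\partial_p\chi$ strongly in $L^2(dt\,dx\,dp\,dY)$. Integrating (7) against a test function of $s$, we obtain in distributions

$$
4\pi\frac d{ds}\int U\varphi\,dY=-2\pi\nu_0\int\varphi'\,\langle W,\partial_p\chi\rangle\,dY .
$$

Let $\partial_p\chi\to w_*$, using Lemma 2(c), and apply (18). Then

$$
\frac d{ds}\int U\varphi\,dY=-\frac{\nu_0\kappa}{2}\int\varphi'\,\partial_YU\,dY .
$$

This is the heat equation on the half-line with the Neumann condition. By uniqueness in the energy class, $U(s)$ is the heat evolution of $U(s_0)$ for $0<s_0<s$. The measures $4\pi U(s_0)\,dY$ have mass at most 1 and, by (17), converge vaguely to $\delta_0$ as $s_0\to0$. Therefore

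$$
4\pi U(s,Y)=\sqrt{\frac{2}{\pi\nu_0\kappa s}}\;\exp\Big(-\frac{Y^2}{2\nu_0\kappa s}\Big). \tag{20}
$$

The limit is unique, so the whole family $U_\ell$ converges.

**Step 4: convergence at a fixed time.** Lemmas 3 and 5 give

$$
\|U_\ell(s)\|^2_{L^2(Y>K)}\le C(K^{-2}s^{1/2}+K^{-1}).
$$

With Step 1, this shows that $\|U_\ell(s)\|_2^2$ converges in $L^1_{loc}(0,\infty)$ to $4\pi\int U(s)^2dY$. These functions of $s$ are monotone and their limit is continuous, so they converge at every $s>0$.

Convergence of the norms and weak convergence of the averages give $U_\ell(1)\to U(1)$ in $L^2$. Both are probability densities, so the convergence also holds in $L^1$. With $\ell=\sqrt t$, this is (3).

**Step 5: general data.** First let $f_0$ be smooth and compactly supported, but not symmetric. Let $f^\perp$ be $f$ minus its azimuthal average. It solves (1). By comparison, $|f^\perp|\le C\tilde f$ for a symmetric solution $\tilde f$ of the kind treated above.

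Put $N_\perp=\|f^\perp\|_2^2$. Use the Poincaré inequality in the azimuthal angle for $r\le R$, and Lemma 3 for $\tilde f$ in $r>R$, with $R^3=t^{5/6}$. For large $t$,

$$
N_\perp'\le-c\,t^{-5/6}\big(N_\perp-Ct^{-2/3}\big),\qquad c>0 .
$$

Hence $N_\perp=O(t^{-2/3})$, and

$$
\|f^\perp\|_1\le\big(4\pi K\sqrt t\,N_\perp\big)^{1/2}+C\iint_{y>K\sqrt t}\tilde f .
$$

The right side tends to zero when $t\to\infty$ and then $K\to\infty$. So (3) holds for $f$.

Density and the $L^1$ contraction extend (3) to all $f_0$. Finally, $\tau_c=3y/(2\nu_0)$, so (20) gives (4). ∎

## VIII. Estimates of the relaxation times

For any force satisfying (H), including the pulse train of Section II,

$$
\kappa=\sup_{g\ \text{balanced},\ G\neq0}\frac{\langle pF,g\rangle^2}{\|G\|_{\mathcal H}^2}. \tag{21}
$$

Indeed, $\langle pF,g\rangle=\langle w_*,G\rangle$, and $w_*\in\mathcal A_0^\perp$, which is the closure of the space of functions $G$. Thus trial functions give lower bounds on $\sigma$ without integrating any orbit, while (2) gives upper bounds.

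For travelling pulses, $\kappa$ can be computed.

**Proposition 6.** *Let $\Phi=V(x-c_0t)$, where $V$ is analytic, periodic and nonconstant, and $c_0$ is a nonzero integer. Put $h_0=\max V$ and $I(h)=\int_0^1\sqrt{2(h-V(\xi))}\,d\xi$. Then*

$$
\kappa=2c_0^2\Big[I(h_0)+\int_{h_0}^\infty\Big(I'(h)-\frac1{I(h)}\Big)dh\Big]. \tag{22}
$$

*Proof.* Averaging a corrector over the shifts $(t,x)\mapsto(t+u,x+c_0u)$ gives a corrector with no larger norm in (2). So we may assume that $\chi$ depends only on $\xi=x-c_0t$ and $q=p-c_0$.

Write $\chi=V+c_0(k-q)$. The corrector equation says that $k$ is a first integral of the Hamiltonian $h=q^2/2+V(\xi)$. Moreover,

$$
\|\partial_p\chi\|^2=c_0^2\iint(\partial_qk-1)^2\,d\xi\,dq .
$$

In the trapped region $h<h_0$, the function $k$ is even in $q$, so $\partial_qk$ has zero integral there. The contribution of this region to the double integral is therefore at least its area, $2I(h_0)$.

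In the passing regions $\pm q>0$, $h>h_0$, we have $k=\pm k_\pm(h)$. Each contributes

$$
\int_{h_0}^\infty\big(I\,k_\pm'^{\,2}-2k_\pm'+I'\big)dh\ \ge\ \int_{h_0}^\infty\Big(I'-\frac1I\Big)dh .
$$

All these bounds are attained by the continuous function that vanishes in the trapped region and equals $\operatorname{sgn}(q)\int_{h_0}^hdh'/I(h')$ outside it. ∎

This minimiser has the trapped and passing structure familiar from [3, 6].

Formula (22) covers a travelling Gaussian ponderomotive train,

$$
V(\xi)=V_0\sum_ke^{-(\xi-k)^2/d^2},\qquad V_0\propto\mathcal E_0^2/\omega^2,
$$

where $\mathcal E_0$ is the carrier amplitude. Rescaling $h$ in (22) shows that $\kappa$ is exactly proportional to $c_0^2\sqrt{V_0}$. At fixed pulse shape, each quantile of the relaxation time is therefore asymptotically proportional to

$$
|c_0|\,\Big(\frac{\mathcal E_0\,t}{\omega\,\nu_0}\Big)^{1/2}.
$$

## IX. Conclusions

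Under a periodic train of inhomogeneous pulses, the relaxation time of a Lorentz plasma grows like $\sqrt t$ and has a half-Gaussian limit law. The initial power-law exponent does not enter this law. The pulses enter through the single number $\kappa$, given by (2) or (21) in general and by (22) for travelling pulses. Compared with [1], no expansion is truncated, no moment is assumed, and the field is not frozen along the orbits.

The theorem concerns the model (1). It omits electron–electron collisions, ion recoil and the self-consistent field, and it excludes a spatially uniform component of the force. We have not obtained a rate of convergence in (3), or a closed form of $\kappa$ for standing pulses.

## Appendix: Construction of the corrector $\chi_0$

Invariant curves at large momentum are classical for this equation of motion [13]. We also need control of their measure and of their dependence on the frequency.

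**The KAM theorem used.** We apply Theorem A of Pöschel [14] with two degrees of freedom, Diophantine exponent 2 and a fixed strip width $s\le1$. The choice of period for the angles affects only the constants.

For a domain $\mathcal O\subset\mathbb R^2$, let $\mathcal O_\alpha$ be the set of $\lambda\in\mathcal O$ at distance at least $\alpha$ from the boundary such that $|k\cdot\lambda|\ge\alpha|k|^{-2}$ for all $k\in\mathbb Z^2\setminus\{0\}$. Let

$$
H=e(\lambda)+\lambda\cdot\eta+P(\eta,\theta;\lambda).
$$

Assume that $P$ is real analytic, with $|P|\le\epsilon$, for $|\eta|<\varrho$, $|\operatorname{Im}\theta|<s$ and complex $\lambda$ within distance 1 of $\mathcal O_\alpha$. Assume also $\alpha,\varrho\le1$ and $\epsilon\le\gamma\alpha\varrho$.

Then for each $\lambda\in\mathcal O_\alpha$ there is a parameter value $\phi(\lambda)$ at which $H$ has an invariant torus

$$
\theta\mapsto\big(u(\theta;\lambda),\ \theta+w(\theta;\lambda)\big)
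$$

carrying a linear flow of frequency $\lambda$. The torus is analytic for $|\operatorname{Im}\theta|<s/2$, and

$$
\varrho^{-1}|u|+|w|\le\frac{C\epsilon}{\alpha\varrho},\qquad|\phi(\lambda)-\lambda|\le\frac{C\epsilon}{\varrho}.
$$

The Lipschitz constants in $\lambda$ obey the same bounds divided by $\alpha$. The constants $\gamma$ and $C$ depend only on $s$.

**Normal form.** We may assume $\int\Phi\,dx=0$. We seek

$$
S=\sum_{j=1}^{21}S_j(x,t)I^{-j},\qquad h(I)=\frac{I^2}2+\sum_{j=1}^{20}h_jI^{-j},
$$

such that

$$
\partial_tS+\tfrac12(I+\partial_xS)^2+\Phi=h(I)+O(I^{-21}).
$$

This requires $\partial_xS_1=-\Phi$ and, for $1\le j\le20$,

$$
\partial_xS_{j+1}=h_j-\partial_tS_j-\tfrac12\sum_{i=1}^{j-1}\partial_xS_i\,\partial_xS_{j-i}.
$$

At each step, choose the constant $h_j$ and the periodic $x$-mean of $S_j$ so that the right side has zero $x$-mean. This gives analytic periodic functions $S_j$.

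The canonical change $p=I+\partial_xS$, $\theta=x+\partial_IS$ transforms the Hamiltonian into $h(I)+\mathcal R(\theta,t,I)$. For large $I$, the remainder is $O(I^{-21})$ on complex strips of fixed width.

**Invariant graphs.** Let $I_*(\lambda_1)$ solve $h'(I_*)=\lambda_1$. Write $I=I_*(\lambda_1)+\eta_1$, and add the term $\lambda_2\eta_2$, with $\eta_2$ conjugate to $t$. For large integers $n$, take

$$
\mathcal O=(n,n+1)\times(0,2),\qquad\alpha=n^{-4},\qquad\varrho=n^{-10}.
$$

Then $\epsilon\le Cn^{-20}$, so the theorem applies.

Let $K_n=\{\lambda:(\lambda,1)\in\mathcal O_\alpha\}$. For each $k_1\ne0$, only $O(|k_1|)$ values of $k_2$ exclude an interval, and each such interval has length at most $2\alpha|k_1|^{-3}$. Hence

$$
\big|[n,n+1]\setminus K_n\big|\le Cn^{-4}. \tag{23}
$$

The angle $t$ moves at the constant speed $\phi_2$, so $\phi_2=1$ on the torus of frequency $(\lambda,1)$. That torus therefore gives an invariant set of the original equation of motion.

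By the bounds above and Cauchy's estimates, this set is a graph $I=\mathcal I(\theta,t;\lambda)$. The difference $\mathcal I-I_*(\lambda)$ is $O(n^{-10})$. Its Lipschitz constant in $\lambda$ is $O(n^{-6})$, and its derivatives in the angles are $O(n^{-16})$. The Lipschitz bound also holds between neighbouring sets $K_n$, because they are at least $n^{-4}$ apart.

Return to $(x,p)$ by the implicit function theorem, using $\partial_xS=O(I^{-1})$ and $\partial_I\partial_xS=O(I^{-2})$. We obtain invariant graphs $p=\Gamma(x,t;\lambda)$ for $\lambda$ in the closed set $K=\bigcup_{n\ge n_0}K_n$. Extend $\Gamma$ linearly in $\lambda$ across the gaps of $K$. Then, uniformly in $(x,t)$,

$$
\Gamma=\lambda+O(\lambda^{-1}),\qquad\partial_\lambda\Gamma=1+O(\lambda^{-2})\quad\text{a.e.} \tag{24}
$$

**The first integral.** For $n_0$ large, $\lambda\mapsto\Gamma$ is increasing and bi-Lipschitz. Let $\hat\lambda(x,t,p)$ be its inverse. Above the lowest graph, define

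$$
J_0=\int_{K\cap[0,\hat\lambda]}\lambda\,d\lambda .
$$

Make the same construction for negative $p$, and set $J_0=0$ between the two innermost graphs.

The function $J_0$ is continuous. It is constant on each invariant graph and on each gap between graphs. Orbits cannot cross these graphs, so $J_0$ is a first integral.

By (23), the gaps satisfy $\int_{\rm gaps}\lambda^2d\lambda\le C\sum_nn^{-2}<\infty$. With (24), this shows that $\chi_0=J_0-p^2/2$ is bounded. For large $|p|$, we have $\partial_p\chi_0=O(1/|p|)$ almost everywhere on the graphs, and $\partial_p\chi_0=-p$ in the gaps. Therefore $\int|\partial_p\chi_0|^2dp$ is bounded uniformly in $(x,t)$. This proves Proposition 1. ∎
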